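\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CL}{\mathcal L}
\newcommand{\CW}{\mathcal W}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definitioni}[theoremi]{Definition}
\newtheorem{questioni}[theoremi]{Question}
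\numberwithin{equation}{section}

\title{Automatic continuity for isomorphisms of ultrafilter semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in $\ZFC$ that every algebraic isomorphism between the \v Cech--Stone remainders of two countable ICC groups is induced by an isomorphism of the groups. For arbitrary countable groups, every such isomorphism preserves Rudin--Keisler types and is induced by a group isomorphism modulo the FC-centre.
\end{abstract}
\maketitle

\section{Introduction}

The multiplication of a discrete group $G$ extends to its \v Cech--Stone compactification $\beta G$, the space of ultrafilters on $G$. The resulting semigroup is a standard tool in Ramsey theory and topological dynamics. Its idempotents give the Galvin--Glazer proof of Hindman's theorem, and its minimal left ideals are the copies of the universal minimal flow of $G$. Both of these live in the remainder $G^*=\beta G\setminus G$, an ideal of $\beta G$ which has $2^{2^{\aleph_0}}$ elements when $G$ is countably infinite.

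The study of the maps between these semigroups goes back to van Douwen (\cite{vD}), who asked whether $\NN^*$ contains a copy of $(\beta\NN,+)$ which is both topological and algebraic. Strauss (\cite{Strauss}) showed that it does not. Hindman and Strauss (\cite{HS.Copies}) proved that the only such copies of $\NN^*$ in $\NN^*$, or of $\ZZ^*$ in $\ZZ^*$, are the obvious ones. Protasov, Pym and Strauss (\cite{PPS}) carried the analysis over to remainders of countable groups, where topological isomorphisms turn out to be trivial in the following sense.

\begin{definitioni}
Let $G$ and $H$ be countably infinite groups. A semigroup isomorphism $h\colon G^*\to H^*$ is \emph{trivial} if there is a group isomorphism $\varphi\colon G\to H$ whose continuous extension to $\beta G$ agrees with $h$ on $G^*$.
\end{definitioni}

Continuity is a hypothesis in all of these results. The topology alone does not suffice for rigidity in $\ZFC$: whether all homeomorphisms of $\NN^*$ come from maps of $\NN$ is undecidable (\cite{Rudin,Shelah}). This leaves open whether the algebra alone suffices.

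\begin{questioni}\label{q:main}
Is every semigroup isomorphism $G^*\to H^*$ trivial? In particular, does the multiplication of $G^*$ determine its topology?
\end{questioni}

The usual methods of automatic continuity do not apply here, since $G^*$ is not metrizable and its multiplication is continuous in one variable only. We answer Question~\ref{q:main} positively for all ICC groups, that is, groups in which every element other than the identity has an infinite conjugacy class. Examples are the nonabelian free groups, the infinite simple groups, $\mathrm{PSL}_n(\ZZ)$ for $n\geq2$, and the lamplighter group. To our knowledge the answer was not known for any group in this class.

\begin{theoremi}\label{thmi:icc}
Let $G$ and $H$ be countably infinite groups, with $G$ ICC. Then every semigroup isomorphism $G^*\to H^*$ is trivial, and so is a homeomorphism. In particular, the automorphism groups of the abstract semigroups $G^*$ and $\beta G$ are both canonically isomorphic to $\Aut(G)$.
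\end{theoremi}

This is a special case of a statement about all countable groups. The \emph{FC-centre} $\FC(H)$ is the normal subgroup consisting of the elements of $H$ with finite conjugacy class.

\begin{theoremi}\label{thmi:fc}
Let $G$ and $H$ be countably infinite groups, and let $h\colon G^*\to H^*$ be a semigroup isomorphism. Then there is a group isomorphism $\varphi\colon G\to H$ such that, for all $p\in G^*$, the ultrafilters $h(p)$ and $\varphi(p)$ have the same image in $\beta(H/\FC(H))$.
\end{theoremi}

When the FC-centre is finite, this gives a complete description of the automorphisms (Corollary~\ref{cor:finite}). Already an FC-centre with two elements can make the answer to Question~\ref{q:main} negative.

\begin{corollaryi}\label{cori:example}
Let $G=F_\infty\times\ZZ/2\ZZ$, where $F_\infty$ is free of countably infinite rank. Then $G^*$ has $2^{2^{\aleph_0}}$ nontrivial automorphisms.
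\end{corollaryi}

If $\FC(G)=G$, for example if $G=\ZZ$, Theorem~\ref{thmi:fc} only says that $G\cong H$, and we do not settle Question~\ref{q:main} for $\ZZ$. Our main technical result, however, has the same force for all groups. It says that an isomorphism lifts to a map of the underlying sets at each single point.

\begin{theoremi}\label{thmi:rk}
Let $G$ and $H$ be countably infinite groups, and let $h\colon G^*\to H^*$ be a semigroup isomorphism. For every $p\in G^*$ there is a bijection $f_p\colon G\to H$ with $f_p(p)=h(p)$. In other words, $p$ and $h(p)$ are Rudin--Keisler equivalent.
\end{theoremi}

The argument has three stages.
\begin{itemize}
\item A set of the form $\{w\mid ws\in\beta G\cdot r\}$ is closed, and so is its image under any isomorphism. We construct continuum many sets of this form, which code all subsets of a countable tree at once. They allow us to say algebraically that one coordinate of an ultrafilter on a product is a function of the other. This gives Theorem~\ref{thmi:rk}.
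\item The maps $f_p$ have no obvious relation to each other. We compare them along a maximal chain of left ideals generated by right cancelable ultrafilters. Such a chain has uncountable cofinality, and this produces local homeomorphisms of the universal minimal flow which encode the $f_p$.
\item One of these local homeomorphisms gives a cocycle on a metrizable flow, which $h$ exhibits as cohomologous to the identity of $G$. Modulo the FC-centre the transfer function has an analytic graph, and Baire category finishes the proof.
\end{itemize}
Producing local lifts and then making them uniform is a familiar plan from the rigidity theory of quotient Boolean algebras (\cite{Velickovic,Farah}), although we use no results or axioms from that theory. Our use of the $F$-space property follows \cite[Chapters 6 and 8]{HS}. Reading ultrafilters as words is in the tradition of Pym's oids (\cite{Pym}) and of the analysis of the compact semigroup generated by a right cancelable element (\cite[Chapter 8]{HS}). The second stage depends on Frol\'ik's fixed point theorem (\cite{Frolik}).

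We collect background in \S\ref{sec:prel}. In \S\ref{sec:canc} we study cancelable ultrafilters and reduce the problem to automorphisms of $\beta G$ which fix $G$. Theorem~\ref{thmi:rk} is derived from two lemmas in \S\ref{sec:statements}, and these are proved in \S\ref{sec:proofs}. The second and third stages occupy \S\ref{sec:minimal} and \S\ref{sec:trivial}, and \S\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Ultrafilters}
Let $I$ be a countable set. For $A\subseteq I$, we write $\overline A$ for the clopen set $\{p\in\beta I\mid A\in p\}$. A property holds for \emph{$p$-almost all} $x$ if it holds on a member of $p$, and $\lim_{x\to p}$ denotes the limit along $p$. A map between sets and its continuous extension to ultrafilters are denoted by the same letter.

\begin{theorem}[{\cite[Theorems 3.40 and 3.35]{HS}}]\label{thm:basic}
\leavevmode
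\begin{enumerate}
\item\label{F} If $Y,Z\subseteq\beta I$ are $\sigma$-compact and $\cl Y\cap\cl Z\neq\emptyset$, then $Y\cap\cl Z\neq\emptyset$ or $Z\cap\cl Y\neq\emptyset$.
\item\label{fix} If $f\colon I\to I$ and $f(p)=p$, then $f(x)=x$ for $p$-almost all $x$.
\end{enumerate}
\end{theorem}

We use two consequences of \eqref{fix}. If $f$ is a permutation and $k(p)=f(p)$, then $k$ and $f$ agree on a member of $p$. If $p$ and $q$ are images of each other, then some permutation sends $p$ to $q$.

A countable family $(Z_j)$ of closed subsets of $\beta I$ is \emph{separated} if each $Z_j$ is disjoint from the closure of the union of the others. Equivalently, there are pairwise disjoint $A_j\subseteq I$ with $Z_j\subseteq\overline{A_j}$. If $(z_j)_{j\in J}$ is a separated family of points, then $j\mapsto z_j$ extends to an embedding of $\beta J$ into $\beta I$.

We need Frol\'ik's theorem (\cite{Frolik}) in a local form, and we recall the standard proof.

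\begin{lemma}\label{lem:frolik}
Let $M$ and $M'$ be compact extremally disconnected spaces, and let $\psi_1,\psi_2$ be local homeomorphisms from open subsets of $M$ into $M'$. Then $\{m\mid\psi_1(m)=\psi_2(m)\}$ is open.
\end{lemma}
\begin{proof}
It suffices to show that a homeomorphism $k\colon U\to V$ between clopen subsets of $M$ has an open set of fixed points. Let $W\subseteq U$ be a maximal open set with $k[W]\cap W=\emptyset$. It is clopen, because disjoint open sets have disjoint closures. The clopen set $W\cup k[W]\cup k^{-1}[W]$ contains no fixed point of $k$, and by maximality it contains all other points of $U$.
\end{proof}

\subsection{The semigroup $\beta G$}
From now on $G$ is a countably infinite group with identity $1$, and $S=\beta G$. We fix finite sets $\{1\}\subseteq G_0\subseteq G_1\subseteq\cdots$ with union $G$. The product on $S$ is
\[
pq=\lim_{x\to p}\lim_{a\to q}xa.
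\]
The following facts can be found in \cite[Chapters 1, 2 and 4]{HS}. The maps $p\mapsto pq$, for $q\in S$, and $p\mapsto gp$, for $g\in G$, are continuous, and $G^*$ is a two-sided ideal. We have $Sq=\cl(Gq)$, so the closed left ideals are the nonempty closed $G$-invariant sets. The continuous extension of a group homomorphism is a homomorphism.

Every compact subsemigroup $C$ of $S$ has a minimal left ideal, and an element $s$ of such an ideal satisfies
\begin{equation}\label{eq:minimal}
s\in Cbs\quad\text{for all }b\in C.
\end{equation}
Minimal left ideals of $S$ are closed and separable. They are retracts of $S$, and hence extremally disconnected. If $L$ and $M$ are two of them and $m\in M$, then $v\mapsto vm$ is a homeomorphism from $L$ onto $M$ (\cite[Theorem 2.11]{HS}).

By Theorem~\ref{thm:basic}\eqref{fix}, $G$ acts freely on $S$ on both sides.

\begin{lemma}\label{lem:Fspace}
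Let $Z\subseteq S$ be $\sigma$-compact, and let $s,r\in S$. If $v\in\cl Z$ and $vs\in Sr$, then $v$ is in the closure of
\[
\{z\in Z\mid zs\in Sr\}\cup\{z\in\cl Z\mid zs\in Gr\}.
\]
\end{lemma}
\begin{proof}
For a clopen neighbourhood $V$ of $v$, apply Theorem~\ref{thm:basic}\eqref{F} to $(V\cap Z)s$ and $Gr$. Their closures are $\cl(V\cap Z)s$ and $Sr$, and both contain $vs$.
\end{proof}

\begin{lemma}\label{lem:reductive}
If $q_1,q_2\in S$ and $pq_1=pq_2$ for all $p\in G^*$, then $q_1=q_2$.
\end{lemma}
\begin{proof}
Suppose that $q_1\neq q_2$. Fix $p_0\in G^*$ and let $z=p_0q_1=p_0q_2$. Every neighbourhood of $z$ contains $\{xq_1,xq_2\}$ for infinitely many $x\in G$, and $z$ belongs to at most two of these pairs. So we can recursively choose $x_n\in G$ and pairwise disjoint clopen sets $V_n\supseteq\{x_nq_1,x_nq_2\}$ which miss $z$. The points $x_nq_i$ are separated. Hence $pq_1\neq pq_2$ for every $p\in G^*$ containing $\{x_n\mid n\in\NN\}$.
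\end{proof}

\section{Cancelable ultrafilters}\label{sec:canc}

\begin{definition}
An ultrafilter $w\in G^*$ is \emph{cancelable} if $w\notin G^*w$. A countable family $(b_l)_{l\in\Lambda}$ in $G^*$ is \emph{independent} if $(gb_l)_{g\in G,\,l\in\Lambda}$ is separated.
\end{definition}

Since $G$ acts freely, $w\in G^*$ is cancelable if and only if $(gw)_{g\in G}$ is separated, if and only if $p\mapsto pw$ is injective on $S$. So these are the right cancelable elements of \cite[Chapter 8]{HS}, and they are closed under products.

If $(b_l)$ is independent, then the left ideals $Sb_l$ are separated. Consequently, any choice of cancelable elements $c_l\in Sb_l$ is again independent.

To obtain an independent family, choose $a_n\in G$ such that the sets $G_na_n$ are pairwise disjoint. Split $\{a_n\mid n\in\NN\}$ into infinite sets $B_l$, and pick $b_l\in G^*$ containing $B_l$. The sets $gB_l$ have pairwise finite intersections, so $(b_l)$ is independent. If $N$ is a normal subgroup of infinite index, we can make the sets $G_na_nN$ pairwise disjoint. Then the images of the $b_l$ in $\beta(G/N)$ are independent too.

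\begin{lemma}\label{lem:canc}
\leavevmode
\begin{enumerate}
\item\label{c1} If $y_n\in S$ and the finite sets $G_ny_n$ are separated, then the limit of $(y_n)$ along any nonprincipal ultrafilter is cancelable.
\item\label{c2} Every infinite subset of $G$ belongs to a cancelable ultrafilter.
\item\label{c3} If $m_1,m_2$ lie in the same minimal left ideal, then $um_1=m_2$ for some cancelable $u$.
\item\label{c4} A closed left ideal $J\subseteq G^*$ without cancelable elements is a finite union of minimal left ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{c1}: There is $A\subseteq G$ such that, for all $n$, we have $A\in y_n$ and $A\notin gy_n$ for $g\in G_n\setminus\{1\}$. The limit $y$ is nonprincipal, $A\in y$, and $A\notin gy$ for all $g\neq1$. Hence $y\notin G^*y$.

\eqref{c2}: Apply \eqref{c1} to elements $y_n$ of the given set for which the sets $G_ny_n$ are pairwise disjoint.

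\eqref{c3}: Let $(b_n)$ be independent. By minimality there are $y_n\in Sb_n$ with $y_nm_1=m_2$. Take a limit of these and apply \eqref{c1}.

\eqref{c4}: Suppose that $O\subseteq J$ is invariant, relatively open and $\sigma$-compact, but not compact. We can then recursively choose points $y_n\in O$ and increasing compact, relatively open sets $O_n\subseteq O$ such that $G_ny_n\subseteq O_{n+1}\setminus O_n$. By \eqref{c1}, $J$ has a cancelable element, so no such $O$ exists.

It follows that $J$ has no infinite disjoint family of nonempty invariant clopen subsets, so the Boolean algebra of such sets is finite. If $L$ is an atom and $V\subseteq L$ is nonempty and clopen, then $GV$ is compact, open and invariant. Hence $GV=L$, and so $L$ is minimal.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $H$ be a countably infinite group, and let $h\colon G^*\to H^*$ be an isomorphism. There is a unique group isomorphism $\varphi\colon G\to H$ such that $h\cup\varphi\colon\beta G\to\beta H$ is an isomorphism.
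\end{proposition}
\begin{proof}
Fix a cancelable $w$, and let $g\in G$. Then $gw$ is cancelable and $G^*gw=G^*w$. Thus $v=h(w)$ and $v_g=h(gw)$ are cancelable, and $H^*v=H^*v_g$. By Theorem~\ref{thm:basic}\eqref{F} applied to $Hv$ and $Hv_g$, either $v_g\in\beta H\cdot v$ or $v\in\beta H\cdot v_g$. Neither $v$ nor $v_g$ lies in $H^*v=H^*v_g$, so $v_g=\varphi(g)v$ for a unique $\varphi(g)\in H$.

For $p\in G^*$ we have $h(pg)v=h(p)v_g=h(p)\varphi(g)v$, and therefore
\[
h(pg)=h(p)\varphi(g).
\]
Since the right actions are free, this equation determines $\varphi$ and shows that it is a homomorphism. The same construction for $h^{-1}$ gives its inverse. Finally, for $p,q\in G^*$,
\[
h(p)h(gq)=h(pg)h(q)=h(p)\varphi(g)h(q),
\]
so $h(gq)=\varphi(g)h(q)$ by Lemma~\ref{lem:reductive}.
\end{proof}

Conversely, an isomorphism $\beta G\to\beta H$ maps the group of units $G$ onto $H$, and so maps $G^*$ onto $H^*$. After composing with the continuous extension of $\varphi^{-1}$, it is enough to prove our theorems in the following setting.

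\begin{notation}\label{notation}
We fix an automorphism $h$ of the semigroup $S$ which is the identity on $G$. For $p\in S$ and $Z\subseteq S$ we write $p'=h(p)$ and $Z'=h[Z]$.
\end{notation}

Note that $h$ preserves cancelability and minimal left ideals, and that whatever we prove about $h$ also applies to $h^{-1}$.

\section{A pointwise lifting theorem I: Statements}\label{sec:statements}

By Proposition~\ref{prop:extend}, the following is equivalent to Theorem~\ref{thmi:rk}.

\begin{theorem}\label{thm:lifting}
For every $p\in S$ there is a permutation $f_p$ of $G$ such that $f_p(p)=p'$.
\end{theorem}

We derive it from two lemmas which do not involve $h$. Their proofs are in \S\ref{sec:proofs}. The first gives a right translation which collapses an independent family to a point.

\begin{lemma}\label{lem:collapse}
There are an independent family $(z_l)_{l\in\NN}$, an element $t\in G^*$ and a cancelable $r$ such that $z_lt=r$ for all $l$. Given a normal subgroup $N$ of infinite index, one can arrange that the image of $r$ in $\beta(G/N)$ is cancelable.
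\end{lemma}

The second gives an algebraic test for membership in each subset of $\NN$. Let $\Lambda$ be the disjoint union of $\NN$, $\QQ\times\{+,-\}$ and $\{\star\}$.

\begin{lemma}\label{lem:tests}
Let $(c_l)_{l\in\Lambda}$ be independent. There are $y\in S$ and $s_D,r_D\in S$, for $D\subseteq\NN$, such that the sets
\[
X_D=\{w\in S\mid ws_D\in Sr_D\}
\]
satisfy the following.
\begin{enumerate}
\item\label{t1} If $i\in D$, then $yc_i\in X_D$.
\item\label{t2} $X_D\subseteq\cl\{gc_i\mid g\in G,\ i\in D\}$.
\item\label{t3} If $v\in\cl\{gyc_i\mid g\in G,\ i\in\NN\}$, then $vs_D\neq r_D$.
\end{enumerate}
\end{lemma}

\subsection{A tree of ultrafilters}
Let $I=I_1\cup I_2\cup I_3$, where
\[
I_1=\{(n)\mid n\in\NN\},\quad I_2=\{(n,j)\mid j\in G_n\},\quad I_3=\{(n,j,k)\mid j,k\in G_n\}.
\]
The parent $\tau^-$ of $\tau\in I_2\cup I_3$ is obtained by deleting its last entry. Every node has finitely many children. We identify the copy of $\NN$ in $\Lambda$ with $I$, and we index the family of Lemma~\ref{lem:collapse} by $\Lambda$. Put
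\[
c_l=z_l\quad(l\in\Lambda\setminus(I_2\cup I_3)),\qquad c_\tau=c_{\tau^-}z_\tau\quad(\tau\in I_2\cup I_3).
\]
Each $c_l$ is a cancelable element of $Sz_l$, so $(c_l)$ is independent. Apply Lemma~\ref{lem:tests} to it. Write $y_\sigma=yc_\sigma$ for $\sigma\in I$, and $y_U=\lim_{\sigma\to U}y_\sigma$ for $U\in\beta I$. Then
\begin{equation}\label{eq:parent}
c_\tau t=c_{\tau^-}r\quad\text{and}\quad y_\tau t=y_{\tau^-}r\qquad(\tau\in I_2\cup I_3).
\end{equation}

Say that $w$ has \emph{colour} $U\in\beta I$ if $w\in X_D$ for all $D\in U$. By Lemma~\ref{lem:tests}\eqref{t2}, $X_D\cap X_{I\setminus D}=\emptyset$, so a point has at most one colour. The sets $X_D$ are closed and invariant. Hence translates of $w$ have the colour of $w$, and the limit of coloured points along an ultrafilter has as its colour the limit of their colours. In particular $gy_U$ has colour $U$.

The sets $X_D'=\{w\mid ws_D'\in Sr_D'\}$ are also closed and invariant. They define a \emph{primed colour} with the same properties, and $w$ has colour $U$ if and only if $w'$ has primed colour $U$.

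\begin{lemma}\label{lem:exact}
Let $e\in\{1,2\}$, $Z\subseteq G\times I_e$ and $v\in\cl\{gy_\sigma\mid(g,\sigma)\in Z\}$. If $w\in X_{I_{e+1}}$ and $wt=vr$, then $w\in\cl\{gy_\tau\mid(g,\tau^-)\in Z\}$.
\end{lemma}
\begin{proof}
The map $(g,\sigma)\mapsto gc_\sigma$ extends to an embedding $\iota\colon\beta(G\times I)\to S$. The map $(g,\tau)\mapsto(g,\tau^-)$ extends to an open map $\pi\colon\beta(G\times I_{e+1})\to\beta(G\times I_e)$. By Lemma~\ref{lem:tests}\eqref{t2}, $w=\iota(W)$ for some $W\in\beta(G\times I_{e+1})$. By \eqref{eq:parent} and continuity, $wt=\iota(\pi(W))r$. Cancelling $r$ gives $\iota(\pi(W))=v$.

Let $\langle gy,\sigma\rangle$ be the image of the ultrafilter $gy$ under $a\mapsto(a,\sigma)$, so that $\iota\langle gy,\sigma\rangle=gy_\sigma$. Then $\pi(W)$ is in the closure of $T=\{\langle gy,\sigma\rangle\mid(g,\sigma)\in Z\}$. As $\pi$ is open, $W\in\cl\pi^{-1}[T]$. Since each node has finitely many children, $\pi^{-1}[T]=\{\langle gy,\tau\rangle\mid(g,\tau^-)\in Z\}$.
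\end{proof}

Fix a nonprincipal $q\in\beta I_1$. By Lemma~\ref{lem:canc}\eqref{c1}, $y_q$ is cancelable. Let $Q\subseteq\beta I_2$ be the compact set of ultrafilters which the parent map sends to $q$. For $U\in Q$ and $k\in G$, let $U^k\in\beta I_3$ be the image of $U$ under $(n,j)\mapsto(n,j,k)$; this map is defined on a member of $U$. By \eqref{eq:parent},
\begin{equation}\label{eq:parent2}
y_Ut=y_qr\quad\text{and}\quad y_{U^k}t=y_Ur\qquad(U\in Q,\ k\in G).
\end{equation}
Define
\[
\Phi=\{v\in X_{I_2}\mid vt=y_qr\},\qquad\widehat\Phi=\{v\in X_{I_2}\mid vt\in Sy_qr\},
\]
\[
\Psi=\{w\in X_{I_3}\mid wt\in\Phi r\}.
\]
These sets are compact. So are $\Phi'$, $\widehat\Phi'$ and $\Psi'$, which have the same definitions with primed parameters. Lemma~\ref{lem:exact} for $Z=\{1\}\times I_1$ shows that every element of $\Phi$ is $y_U$ for some $U\in\beta I_2$. By \eqref{eq:parent} and the injectivity of $U\mapsto y_U$, this $U$ is in $Q$. Using the same lemma for $Z=G\times I_1$, we obtain
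\begin{equation}\label{eq:Phi}
\Phi=\{y_U\mid U\in Q\}\quad\text{and}\quad\widehat\Phi\subseteq\cl\{gy_\sigma\mid g\in G,\ \sigma\in I\}.
\end{equation}

\begin{lemma}\label{lem:primed}
$\widehat\Phi'\subseteq\cl(G\Phi')$, and the family $(x\Psi')_{x\in G}$ is separated.
\end{lemma}
\begin{proof}
Let $v\in\widehat\Phi'$, and let $F=\{z\in S\mid zt'=y_q'r'\}$. We have $t\notin Sr$, as otherwise $r=z_lt\in G^*r$. Hence no $g\in G$ satisfies $gt'\in Sy_q'r'$. Lemma~\ref{lem:Fspace}, applied to $Z=G$, $t'$ and $y_q'r'$, gives $v\in\cl(GF)$.

Let $D=I_2$, and apply Lemma~\ref{lem:Fspace} again, now to $Z=GF$, $s_D'$ and $r_D'$. The first set in its conclusion is $G\Phi'$, so it suffices to show that the second one is empty. If it is not, then after a translation we find $z\in\cl(GF)$ with $zs_D'=r_D'$. This $z$ is in $\widehat\Phi'$. Thus $h^{-1}(z)\in\widehat\Phi$ and $h^{-1}(z)s_D=r_D$, contradicting \eqref{eq:Phi} and Lemma~\ref{lem:tests}\eqref{t3}.

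For the second statement, the points $xy_q'r'$ are separated and $x\Phi't'=\{xy_q'r'\}$, so the sets $x\Phi'$ are separated. Since $r'$ is cancelable, so are the sets $x\Phi'r'$. Finally, $x\Psi't'\subseteq x\Phi'r'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifting}}
We may assume that $p\in G^*$. It suffices to find a function $f\colon G\to G$ with $f(p)=p'$, because the same statement for $h^{-1}$ then shows that $p$ and $p'$ are images of each other.

For $g\in G$ let $U_g$ be the unique element of $Q$ containing $\{(n,j)\in I_2\mid j=g\}$. It is an isolated point of $Q$. Put
\[
v=\lim_{g\to p}gy_{U_g}\quad\text{and}\quad U_*=\lim_{g\to p}U_g.
\]
Then $v$ has colour $U_*$ and $vt=py_qr$, so $v\in\widehat\Phi$.

\begin{claim}\label{claim:unique}
For each $V\in\beta I_3$, at most one $w$ of colour $V$ satisfies $wt=vr$.
\end{claim}
\begin{proof}
We have $v\in\cl\{gy_{(n,g)}\mid(n,g)\in I_2\}$. By Lemma~\ref{lem:exact}, such a $w$ equals $\lim_{(n,g,k)\to V_1}gy_{(n,g,k)}$ for some $V_1\in\beta I_3$. This point has colour $V_1$, so $V_1=V$.
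\end{proof}

By Lemma~\ref{lem:primed} and \eqref{eq:Phi}, there is an ultrafilter $\CW$ on the set $G\times Q$ such that
\[
v'=\lim_{(x,U)\to\CW}x\,(y_U)'.
\]
Multiply on the right by $t'$ and cancel $y_q'r'$ to get the first of the following equations. The second one follows by comparing primed colours.
\begin{equation}\label{eq:marginals}
\lim_{(x,U)\to\CW}x=p',\qquad\lim_{(x,U)\to\CW}U=U_*.
\end{equation}
Let $V=\lim_{(x,U)\to\CW}U^x\in\beta I_3$.

\begin{claim}\label{claim:graph}
There are $A\in v'$ and $D\in V$ such that, for all $x,k\in G$ and $U\in Q$, if $A\in x(y_U)'$ and $D\in U^k$, then $k=x$.
\end{claim}
\begin{proof}
Otherwise there is an ultrafilter $\CW_1$ on the set of triples $(x,U,k)$ with $k\neq x$ along which $x(y_U)'$ converges to $v'$ and $U^k$ converges to $V$. Let
\[
w_0=\lim_{(x,U)\to\CW}x\,(y_{U^x})',\qquad w_1=\lim_{(x,U,k)\to\CW_1}x\,(y_{U^k})'.
\]
Both points have primed colour $V$, and $w_0t'=w_1t'=v'r'$ by \eqref{eq:parent2}. Claim~\ref{claim:unique}, applied to their preimages under $h$, gives $w_0=w_1$.

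On the other hand, let $E_x=\{(n,j,k)\in I_3\mid k=x\}$ and
\[
T_{x,0}=x(\Psi'\cap X'_{E_x}),\qquad T_{x,1}=x(\Psi'\cap X'_{I_3\setminus E_x}).
\]
These are disjoint compact subsets of $x\Psi'$. By Lemma~\ref{lem:primed}, the family $(T_{x,i})_{x\in G,\,i<2}$ is separated. Since $w_i\in\cl\bigcup_xT_{x,i}$ for $i<2$, we get $w_0\neq w_1$, a contradiction.
\end{proof}

Fix such $A$ and $D$, and an enumeration of $G$ in type $\omega$. Let $Q_k$ be the set of $U\in Q$ for which $k$ is the first element of $G$ with $D\in U^k$. The sets $Q_k$ are pairwise disjoint and clopen in $Q$. For $\CW$-almost all $(x,U)$ we have $A\in x(y_U)'$ and $D\in U^x$, and hence $U\in Q_x$ by Claim~\ref{claim:graph}.

Let $B\in p$ and $B_1\in p'$. By \eqref{eq:marginals}, $U_*$ is in the closure of $\bigcup_{k\in B_1}Q_k$. By definition it is also in the closure of $\{U_g\mid g\in B\}$. Both sets are $\sigma$-compact and open in $Q$, so they intersect by Theorem~\ref{thm:basic}\eqref{F}. Define $f(g)=k$ if $U_g\in Q_k$, and $f(g)=1$ if there is no such $k$. We have shown that $f[B]\cap B_1\neq\emptyset$ for all $B\in p$ and $B_1\in p'$. Therefore $f(p)=p'$.\qed

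\medskip
We fix the permutations $f_p$ for the rest of the paper. They respect products with a cancelable right factor.

\begin{corollary}\label{cor:product}
Let $u\in S$, let $w$ be cancelable, and let $g\in G$. If $f$ is a permutation of $G$ with $f(uw)=gu'w'$, then for $u$-almost all $x$,
\[
f(xa)=gf_u(x)f_w(a)\quad\text{for $w$-almost all }a.
\]
In particular $f(xw)=gf_u(x)w'$ for $u$-almost all $x$.
\end{corollary}
\begin{proof}
Choose $W_x\in w$ such that the sets $xW_x$ are pairwise disjoint. Let $k\colon G\to G$ satisfy $k(xa)=gf_u(x)f_w(a)$ whenever $a\in W_x$. Then $k(uw)=gu'w'=f(uw)$, so $k$ and $f$ agree on a member of $uw$.
\end{proof}

\section{A pointwise lifting theorem II: Proofs}\label{sec:proofs}

Both lemmas rest on a way of reading ultrafilters as words. Let $(b_l)_{l\in\Sigma}$ be an independent family, and enumerate $G$ in type $\omega$, starting with $1$. A \emph{frame} is a family of pairwise disjoint sets $A_{g,l}\in gb_l$, for $g\in G$ and $l\in\Sigma$, such that all elements of $A_{g,l}$ come after $g$. Frames exist by independence.

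Given a frame, draw an edge labelled $l$ from $g$ to each element of $A_{g,l}$. Every element has at most one incoming edge and finitely many ancestors, and $1$ has no incoming edge. In particular, of two paths with the same endpoint, one is a final segment of the other.

Write $\Sigma^+$ for the set of nonempty words over $\Sigma$. For $\CL\subseteq\Sigma^+$, let $[\CL]$ be the set of $w\in G^*$ with the following property: for every frame and every $x\in G$, for $w$-almost all $a$ there is a path from $x$ to $xa$ whose labels spell a word in $\CL$. The set $[\CL]$ is closed and increases with $\CL$. Directly from the definition,
\[
b_l\in[\{l\}]\quad\text{and}\quad[\CL_1][\CL_2]\subseteq[\CL_1\CL_2],
\]
where $\CL_1\CL_2$ is the set of concatenations.

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Take an independent family $(b_l)$ indexed by $\NN\cup\{\star\}$. The set $C=[\NN^+]$ is a compact semigroup containing $b_l$ for all $l\in\NN$. Let $t$ belong to a minimal left ideal of $C$. By \eqref{eq:minimal}, there are $a_l\in C$ with $a_lb_lt=t$. Put
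\[
z_l=b_\star a_lb_l\quad\text{and}\quad r=b_\star t.
\]
Then $z_lt=r$ and $r\in[\star\NN^+]$.

Suppose that $r=pr$ with $p\in G^*$, and fix a frame. Then some element of $G$ is the endpoint of two paths with labels in $\star\NN^+$, one starting at $1$ and one starting at some $x\neq1$. The second is a proper final segment of the first. This is impossible, because $\star$ occurs only as a first letter. So $r$ is cancelable. As $z_lt=r$, each $z_l$ is a cancelable element of $Sb_l$, and hence $(z_l)$ is independent.

Given $N$, choose the $b_l$ so that their images in $\beta(G/N)$ are independent. For every frame in $G/N$ there is a frame in $G$ whose edges are sent, by the quotient map, to edges with the same labels. So the image of $r$ belongs to $[\star\NN^+]$ as computed in $G/N$, and it is cancelable by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
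We work with frames for $(c_l)_{l\in\Lambda}$, and we give each $D\subseteq\NN$ its own system of brackets. Choose distinct real numbers $\theta_D$. Let $R_D$ be the range of a strictly increasing sequence of rationals converging to $\theta_D$. For $\rho\in R_D$, call the letter $(\rho,+)$ \emph{$D$-opening} and the letter $(\rho,-)$ \emph{$D$-closing}. Let
\[
\Lambda_D=\NN\cup\{(\rho,\pm)\mid\rho\in\QQ,\ \rho<\theta_D\}.
\]

Consider the words in $\Lambda_D^+$ in which every $D$-closing letter is immediately preceded by a letter from $D$. In such a word, give weight $1$ to each $D$-opening letter, weight $-i$ to each $D$-closing letter preceded by $i$, and weight $0$ to all other letters. For $k\in\NN$, let $\CL_{D,k}$ consist of those words of this kind which have total weight $k$ and no prefix of negative weight.

For a finite set $F\subseteq\QQ$, let $\CL^F_{D,k}$ consist of the words in $\CL_{D,k}$ with no letter from $F\times\{+,-\}$. Put
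\[
C_{D,k}=\bigcap_F\,[\CL^F_{D,k}].
\]
Let $u_D$ and $m_D$ be the limits of $c_{(\rho,+)}$ and of $c_{(\rho,-)}$, respectively, along a nonprincipal ultrafilter on $R_D$. The definitions give the following.
\begin{enumerate}
\item[(a)] $C_{D,k}C_{D,j}\subseteq C_{D,k+j}$, $u_D\in C_{D,1}$, and $c_i\in C_{D,0}$ for all $i\in\NN$.
\item[(b)] If $k\in D$, then $C_{D,k}\,c_k\,m_D\subseteq C_{D,0}$.
\item[(c)] If $\theta_D<\theta_E$, then $C_{D,k}\subseteq C_{E,0}$ for all $k$.
\end{enumerate}
For (c), note that only finitely many elements of $R_E$ are below $\theta_D$.

By (a), $C_{D,0}$ is a compact semigroup. Let $e_D$ belong to one of its minimal left ideals, and define
\[
s_D=m_De_D\quad\text{and}\quad r_D=u_De_D.
\]

We first prove \eqref{t2}. Suppose that $ws_D=vr_D$, and fix $W\in w$ and a frame. Then some element of $G$ is the endpoint of both of the following:
\begin{itemize}
\item a path starting at some $x\in W$ and labelled $\mu\ell_1$, where $\mu$ is $D$-closing and $\ell_1\in\CL_{D,0}$;
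\item a path labelled $\nu\ell_2$, where $\nu$ is $D$-opening and $\ell_2\in\CL_{D,0}$.
\end{itemize}
Indeed, the endpoints of paths of the first kind form a member of $ws_D$, and those of the second kind form a member of $vr_D$.

The word $\nu\ell_2$ has weight $1$. It cannot be a suffix of $\ell_1$, since the complementary prefix would have weight $-1$. As $\mu\neq\nu$, the first path is therefore a final segment of the part of the second path labelled $\ell_2$. In $\ell_2$ the letter $\mu$ is preceded by some $i\in D$, so $x\in A_{g,i}$ for some $g\in G$.

Thus every $W\in w$ meets $\bigcup\{A_{g,i}\mid g\in G,\ i\in D\}$, for every frame. If $w$ were outside the closure in \eqref{t2}, we could choose $W$ and the frame so that these sets are disjoint. This proves \eqref{t2}.

For $i\in D$, let $Y_{D,i}=\{v\in S\mid vc_i\in X_D\}$. This set is closed, and $SY_{D,i}\subseteq Y_{D,i}$.

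\begin{claim}
For every $v_0\in C_{D,0}$ and $k\in\NN$ there is $v_k\in C_{D,k}\cap Sv_0$ which belongs to $Y_{D,i}$ for all $i\in D$ with $i<k$.
\end{claim}
\begin{proof}
Suppose that $v_k$ has been found. If $k\notin D$, let $v_{k+1}=u_Dv_k$. If $k\in D$, then $b=v_kc_km_D\in C_{D,0}$ by (b). By \eqref{eq:minimal} there is $a\in C_{D,0}$ with $abe_D=e_D$. Let $v_{k+1}=u_Dav_k$. Then
\[
v_{k+1}c_ks_D=u_Dabe_D=r_D,
\]
so $v_{k+1}\in Y_{D,k}$. In both cases $v_{k+1}\in C_{D,k+1}\cap Sv_k$, so the earlier requirements are preserved.
\end{proof}

Given finitely many sets $D$, apply the claim to them in increasing order of $\theta_D$. We start from $c_0$, and by (c) the outcome for one set can serve as $v_0$ for the next. This shows that the closed sets $Y_{D,i}\cap[\Lambda^+]$ have the finite intersection property. Let $v_\infty$ belong to all of them, and put $y=c_\star v_\infty$. Then \eqref{t1} holds.

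For \eqref{t3}, fix a frame, and let $P$ be the set of endpoints of paths which contain an edge labelled $\star$. Since $yc_i\in[\star\Lambda^+]$, we have $P\in gyc_i$ for all $g$ and $i$. Hence $P\in v$ for every $v$ as in \eqref{t3}. As $P$ is closed under following edges and $s_D\in[\Lambda^+]$, also $P\in vs_D$. On the other hand, $r_D\in[\Lambda_D^+]$, $\star\notin\Lambda_D$, and $1$ has no incoming edge. So $P\notin r_D$.
\end{proof}

\section{Consequences: Minimal left ideals}\label{sec:minimal}

We keep Notation~\ref{notation}, and we fix a minimal left ideal $M$ of $S$ and a point $m_0\in M$. Then $M'$ is a minimal left ideal too.

\begin{definition}
A \emph{chart at $m\in M$} is a local homeomorphism $\psi$ from an open neighbourhood of $m$ in $M$ into $M'$ such that $\psi(m)=m'$.
\end{definition}

By Lemma~\ref{lem:frolik}, any two charts at $m$ agree near $m$. We show that charts exist and that they encode the permutations $f_p$.

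\begin{proposition}\label{prop:charts}
Let $m\in M$, and let $p$ be cancelable.
\begin{enumerate}
\item\label{ch1} There is a chart $\psi$ at $pm$, with clopen domain $U$, such that for every $g\in G$ the set
\[
\{v\in U\cap g^{-1}U\mid\psi(v),\psi(gv)\in Gm'\}
\]
is dense in $U\cap g^{-1}U$.
\item\label{ch2} Every chart $\psi$ at $pm$ satisfies $\psi(am)=f_p(a)m'$ for $p$-almost all $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
We recursively choose cancelable ultrafilters $w_\alpha$ such that
\[
w_\alpha m_0=m\quad\text{and}\quad w_\alpha\in J_\alpha=G^*\cap\bigcap_{\gamma<\alpha}Spw_\gamma.
\]
This is possible as long as $J_\alpha$ contains a cancelable $v$: take a cancelable $u$ with $u(vm_0)=m$ by Lemma~\ref{lem:canc}\eqref{c3}, and let $w_\alpha=uv$. Since $w_\alpha\notin Spw_\alpha$, the closed left ideals $J_\alpha$ strictly decrease. So the recursion stops at some ordinal $\lambda$. This is a limit ordinal, because $pw_\alpha$ is a cancelable element of $J_{\alpha+1}$. Let
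\[
J=J_\lambda=\bigcap_{\alpha<\lambda}Sw_\alpha.
\]
By Lemma~\ref{lem:canc}\eqref{c4}, $J$ is a finite union of minimal left ideals, each of which is then clopen in $J$. The same holds for $J'=\bigcap_\alpha Sw_\alpha'$.

The cofinality of $\lambda$ is uncountable. Indeed, suppose that $(\alpha_n)$ is increasing and cofinal. The finite set $G_nw_{\alpha_n}$ is disjoint from the closed set $G^*w_{\alpha_n}$, which contains $G_jw_{\alpha_j}$ for all $j>n$. So these finite sets are separated, and Lemma~\ref{lem:canc}\eqref{c1} gives a cancelable element of $J$, a contradiction.

Every cluster point $z$ of the net $(w_\alpha)$ lies in $J$ and satisfies $zm_0=m$. Each minimal left ideal contains exactly one solution of this equation, so there are finitely many cluster points. Hence there are a cofinal $\Gamma\subseteq\lambda$ and $z\in J$ such that $w_\alpha\to z$ along $\Gamma$. Moreover,
\begin{equation}\label{eq:converge}
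uw_\alpha\to uz\ \text{ along }\Gamma,\quad\text{for every }u\in S.
\end{equation}
To see this, let $A\in uz$. The set $\{x\mid A\in xz\}$ belongs to $u$. Since it is countable, for all large $\alpha\in\Gamma$ we have $A\in xw_\alpha$ for all its elements $x$.

Let $L=Sz$, $y=pz\in L$ and $f=f_y$. Note that $ym_0=pm$. Say that $f$ is \emph{correct} at $v\in S$ if $f(v)\in Gv'$. For a cancelable $w$, put
\[
\Cor(w)=\overline B\,w,\quad\text{where }B=\{x\in G\mid f\text{ is correct at }xw\}.
\]
This is a clopen subset of $Sw$, and $f[\Cor(w)]\subseteq Sw'$. By Corollary~\ref{cor:product}, $\Cor(w)$ contains every point of $Sw$ at which $f$ is correct. Therefore, for $\alpha<\gamma<\lambda$,
\[
y\in\Cor(w_\gamma)\subseteq\Cor(pw_\alpha)\subseteq\Cor(w_\alpha).
\]
So the sets $L\cap\Cor(w_\alpha)$ form a decreasing chain of clopen subsets of $L$. Since $L$ is separable and $\lambda$ has uncountable cofinality, the chain is eventually constant. Let $U_0$ be its final value. Then $f[U_0]\subseteq J'$.

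As $L'$ is open in $J'$ and contains $f(y)=y'$, the map $f$ sends a neighbourhood of $y$ in $L$ into $L'$. The same argument applies to $h^{-1}$, $f^{-1}$ and the chain $(w_\alpha')$. It shows that $f^{-1}$ sends a neighbourhood of $y'$ in $L'$ into $L$. Hence $f$ maps some clopen neighbourhood $U_1\subseteq U_0$ of $y$ in $L$ homeomorphically onto a clopen subset of $L'$. Let $U=U_1m_0$, and define
\[
\psi(vm_0)=f(v)m_0'\qquad(v\in U_1).
\]
This is a chart at $pm$.

\eqref{ch1}: Let $V\subseteq U_1\cap g^{-1}U_1$ be nonempty and clopen in $L$, and write $V=\overline A\cap J$. Fix $v\in V$ and $\alpha\in\Gamma$, and write $v=uw_\alpha$. Both $v$ and $gv$ lie in $\Cor(w_\alpha)$, and $w_\alpha$ is cancelable. So $f$ is correct at $xw_\alpha$ and at $gxw_\alpha$ for $u$-almost all $x$. In particular there are $x,k,k_1\in G$ with
\[
A\in xw_\alpha,\qquad f(xw_\alpha)=kw_\alpha',\qquad f(gxw_\alpha)=k_1w_\alpha'.
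\]
One triple $(x,k,k_1)$ works for cofinally many $\alpha\in\Gamma$. Multiply the two equations on the right by $m_0'$, use $w_\alpha'm_0'=m'$, and pass to the limit. We get $xz\in V$, $f(xz)m_0'=km'$ and $f(gxz)m_0'=k_1m'$. Thus $xm\in Vm_0$, and both $\psi(xm)$ and $\psi(gxm)$ are in $Gm'$.

\eqref{ch2}: Write $U_1=\overline A\cap J$. Since $y\in\overline A\cap\Cor(pw_\alpha)$, for each $\alpha$ there are $x,k\in G$ with
\[
A\in xpw_\alpha\quad\text{and}\quad f(xpw_\alpha)=kp'w_\alpha'.
\]
Fix a pair $(x,k)$ which works for all $\alpha$ in a cofinal set $\Gamma_1\subseteq\Gamma$. By \eqref{eq:converge}, $xpz\in U_1$. For $\alpha\in\Gamma_1$, Corollary~\ref{cor:product} applied to the permutation $a\mapsto f(xa)$ gives $B_\alpha\in p$ such that
\[
f(xaw_\alpha)=kf_p(a)w_\alpha'\qquad(a\in B_\alpha).
\]
Let $B$ be the set of those $a$ which belong to $B_\alpha$ for cofinally many $\alpha\in\Gamma_1$. Since $G\setminus B$ is countable, $B_\alpha\subseteq B$ for all large $\alpha\in\Gamma_1$, and so $B\in p$.

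For $a\in B$, multiplying by $m_0'$ and passing to the limit gives $f(xaz)m_0'=kf_p(a)m'$. Also $xaz\in U_1$ for $p$-almost all $a$, because $xpz\in U_1$. Hence
\[
k^{-1}\psi(xam)=f_p(a)m'\quad\text{for $p$-almost all }a.
\]
Taking the limit along $p$, we get $k^{-1}\psi(xpm)=p'm'$. So $v\mapsto k^{-1}\psi(xv)$ is a chart at $pm$ with the required property. Every other chart at $pm$ agrees with it near $pm$, and $am\to pm$ along $p$.
\end{proof}

We now replace the charts by a single map defined on all of $M$.

\begin{proposition}\label{prop:cocycle}
There are a compact metrizable $G$-space $X$, a continuous equivariant surjection $\kappa\colon M\to X$, an invariant dense $G_\delta$ set $\Omega\subseteq X$, a continuous map $c\colon G\times\Omega\to G$ and a function $b\colon\kappa^{-1}[\Omega]\to G$ with the following property. If $p$ is cancelable and $m,pm\in\kappa^{-1}[\Omega]$, then
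\begin{equation}\label{eq:key}
c(a,\kappa(m))\,b(m)=b(am)\,a=b(pm)\,f_p(a)\quad\text{for $p$-almost all }a.
\end{equation}
\end{proposition}
\begin{proof}
Take any chart $\psi_0\colon U\to M'$ given by Proposition~\ref{prop:charts}\eqref{ch1}, say at the point $m_*$. By minimality, $M$ has a finite partition into sets $g_iU_i$, where $U_i\subseteq U$ is clopen, $g_0=1$ and $U_0=U$. Define $\psi(g_iv)=g_i\psi_0(v)$ for $v\in U_i$. Then $\psi\colon M\to M'$ is a chart at $m_*$.

By Lemma~\ref{lem:frolik}, the sets
\[
O_{g,k}=\{m\in M\mid\psi(gm)=k\psi(m)\}\qquad(g,k\in G)
\]
are clopen. For fixed $g$ they are pairwise disjoint, and we claim that their union is dense. Any nonempty open set has a nonempty open subset $V$ with $V\subseteq g_iU_i$ and $gV\subseteq g_jU_j$ for some $i,j$. Proposition~\ref{prop:charts}\eqref{ch1}, applied to $g_j^{-1}gg_i$, gives $v\in V$ such that $\psi(v)$ and $\psi(gv)$ lie in the same orbit. This proves the claim.

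Let $X$ be the Stone space of the countable Boolean algebra generated by the translates of the sets $O_{g,k}$, and let $\kappa$ be the natural map. The set
\[
\{m\in M\mid\psi[Gm]\subseteq G\psi(m)\}=\bigcap_g\bigcup_kO_{g,k}
\]
is dense and invariant. It equals $\kappa^{-1}[\Omega]$ for an invariant dense $G_\delta$ set $\Omega\subseteq X$. For $m$ in this set, let $c(g,\kappa(m))$ be the unique $k$ with $m\in O_{g,k}$. This defines a continuous map $c$.

Let $m\in\kappa^{-1}[\Omega]$. By Lemma~\ref{lem:canc}\eqref{c3} there is a cancelable $u$ with $um=m_*$. By Proposition~\ref{prop:charts}\eqref{ch2}, $\psi(am)\in Gm'$ for some $a$. Hence $\psi(m)=b(m)m'$ for a unique $b(m)\in G$. For all $a\in G$,
\[
\psi(am)=c(a,\kappa(m))\,b(m)\,m'=b(am)\,a\,m'.
\]
If also $pm\in\kappa^{-1}[\Omega]$, then $v\mapsto b(pm)^{-1}\psi(v)$ is a chart at $pm$. So $\psi(am)=b(pm)f_p(a)m'$ for $p$-almost all $a$. Since $G$ acts freely, \eqref{eq:key} follows.
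\end{proof}

\section{Consequences: Triviality of isomorphisms}\label{sec:trivial}

Fix the objects given by Proposition~\ref{prop:cocycle}, and let $N=\FC(G)$. For $p\in S$ and $\xi\in X$, write $p\xi=\lim_{a\to p}a\xi$. Then $\kappa(pm)=p\kappa(m)$, and so $u(p\xi)=(up)\xi$.

So far we know of no regularity of $b$. We will recover it modulo $N$ from the continuous map $c$.

\begin{lemma}\label{lem:generic}
Let $\Theta\subseteq X$ be comeagre, and let $\xi,\eta\in X$. There is a cancelable $p$ such that $p\xi,p\eta\in\Theta$ and $pk\notin Gp$ for all $k\in G\setminus N$.
\end{lemma}
\begin{proof}
Finitely many translates of any nonempty clopen $V\subseteq M$ cover $M$, so $\kappa[V]$ has nonempty interior. Hence $\kappa^{-1}[\Theta]$ is comeagre in $M$. Right multiplication by any point of $\kappa^{-1}(\xi)$ or of $\kappa^{-1}(\eta)$ is a homeomorphism of $M$. So the Baire category theorem gives $y\in M$ with $y\xi,y\eta\in\Theta$.

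The ultrafilter $y$ contains no left coset of a subgroup of infinite index. Otherwise the closures of the infinitely many left cosets of that subgroup would all meet $M$. By minimality these disjoint open sets would cover $M$, contradicting compactness.

We can therefore choose an injective sequence $(a_n)$ such that $a_n\xi\to y\xi$, $a_n\eta\to y\eta$, and for each $k\notin N$ every left coset of the centralizer of $k$ contains only finitely many $a_n$. Let $p$ be a cancelable ultrafilter containing $\{a_n\mid n\in\NN\}$. If $pk=dp$ with $d\in G$, then $aka^{-1}=d$ for $p$-almost all $a$, by Theorem~\ref{thm:basic}\eqref{fix}. These $a$ lie in one left coset of the centralizer of $k$, so $k\in N$.
\end{proof}

\begin{lemma}\label{lem:baire}
The coset $b(m)N$ depends only on $\kappa(m)$. The resulting function $\bar b\colon\Omega\to G/N$ has a continuous restriction to some invariant comeagre set $\Theta\subseteq\Omega$.
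\end{lemma}
\begin{proof}
For $\gamma\in G/N$, let $\mathcal R_\gamma$ be the set of $(\xi,\eta)\in\Omega^2$ for which there is an injective sequence $(a_n)$ in $G$ such that
\begin{itemize}
\item $(a_n\xi)$ and $(a_n\eta)$ converge to points of $\Omega$, and
\item for every $k\in G\setminus\gamma$, the sequence $c(a_n,\xi)\,k\,c(a_n,\eta)^{-1}$ takes each value only finitely many times.
\end{itemize}
This set is analytic, as it is the projection of a Borel subset of $\Omega^2\times G^\NN$. Let $\xi=\kappa(m)$ and $\eta=\kappa(m_1)$ be in $\Omega$, and put $k_0=b(m)b(m_1)^{-1}$.

\begin{claim}
$(\xi,\eta)\in\mathcal R_\gamma$ if and only if $k_0\in\gamma$.
\end{claim}
\begin{proof}
Suppose that $p$ is cancelable and $p\xi,p\eta\in\Omega$. For $k\in G$ put $\tilde k=b(m)^{-1}kb(m_1)$. By \eqref{eq:key}, for $p$-almost all $a$,
\begin{equation}\label{eq:compare}
c(a,\xi)\,k\,c(a,\eta)^{-1}=b(pm)\,f_p(a)\,\tilde k\,f_p(a)^{-1}\,b(pm_1)^{-1}.
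\end{equation}

If $(a_n)$ witnesses that $(\xi,\eta)\in\mathcal R_\gamma$, take a cancelable $p$ containing its range. For $k=k_0$ we have $\tilde k=1$, so the right-hand side of \eqref{eq:compare} is constant. Hence $k_0\in\gamma$.

Conversely, suppose that $\gamma=k_0N$. Let $p$ be given by Lemma~\ref{lem:generic} for the comeagre set $\Omega$. If $k\notin\gamma$, then $\tilde k\notin N$. So $p\tilde k\notin Gp$, and applying $h$ gives $p'\tilde k\notin Gp'$. It follows that $f_p(a)\tilde kf_p(a)^{-1}$ is not constant on any member of $p$. By \eqref{eq:compare}, each of the sets
\[
\{a\in G\mid c(a,\xi)\,k\,c(a,\eta)^{-1}\neq d\}\qquad(k\in G\setminus\gamma,\ d\in G)
\]
belongs to $p$. So do the sets $\{a\mid a\xi\in V,\ a\eta\in W\}$, where $V$ and $W$ range over countable neighbourhood bases of $p\xi$ and $p\eta$. An injective sequence which is eventually in each of these countably many sets witnesses that $(\xi,\eta)\in\mathcal R_\gamma$.
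\end{proof}

Now keep $m_1$ fixed. The claim shows that $\bar b$ is well defined and that its level sets are analytic. Analytic sets have the Baire property, so $\bar b$ is continuous on a comeagre set (\cite[Theorems 21.6 and 8.38]{Kechris}). Let $\Theta$ be the intersection of the translates of this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:fc}]
By Proposition~\ref{prop:extend} we may work with Notation~\ref{notation}. Let $\pi\colon S\to\beta(G/N)$ be the continuous extension of the quotient map. We must show that $\pi(p')=\pi(p)$ for all $p\in G^*$. Let $\Theta$ be given by Lemma~\ref{lem:baire}, and fix $\xi=\kappa(m)\in\Theta$.

Suppose first that $p$ is cancelable and $p\xi\in\Theta$. Since $\Theta$ is invariant and $\bar b$ is continuous on it, $b(am)N=b(pm)N$ for $p$-almost all $a$. The second equality in \eqref{eq:key} gives
\begin{equation}\label{eq:modN}
f_p(a)N=aN\quad\text{for $p$-almost all }a.
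\end{equation}

Next, let $p$ be any cancelable ultrafilter. Lemma~\ref{lem:generic}, applied to $\xi$ and $p\xi$, gives a cancelable $u$ with $u\xi,up\xi\in\Theta$. So \eqref{eq:modN} holds for $u$ and for $up$. By Corollary~\ref{cor:product}, for $u$-almost all $x$ and $p$-almost all $a$,
\[
xaN=f_{up}(xa)N=f_u(x)f_p(a)N=xf_p(a)N.
\]
Thus \eqref{eq:modN} holds for $p$ too, and $\pi(p')=\pi(p)$.

Finally, let $p\in G^*$ be arbitrary. Take $t$, $r$ and a family $(z_g)_{g\in G}$ as in Lemma~\ref{lem:collapse}. We may assume that right multiplication by $\pi(r)$ is injective. This is part of that lemma if $G/N$ is infinite, and it is automatic if $G/N$ is finite. Let $v=\lim_{g\to p}gz_g$. Then $vt=pr$, and $v$ is cancelable by Lemma~\ref{lem:canc}\eqref{c1}. Since $z_g$ and $r$ are cancelable,
\[
\pi(z_g)\pi(t')=\pi(z_g't')=\pi(r')=\pi(r).
\]
Multiplying on the left by $\pi(g)$ and taking the limit along $p$, we get $\pi(v)\pi(t')=\pi(p)\pi(r)$. On the other hand, since $v$ is cancelable,
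\[
\pi(v)\pi(t')=\pi(v't')=\pi(p'r')=\pi(p')\pi(r).
\]
Cancelling $\pi(r)$ gives $\pi(p')=\pi(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:icc}]
If $G^*\cong H^*$, then $H\cong G$ is ICC by Proposition~\ref{prop:extend}. So $\FC(H)=\{1\}$, and Theorem~\ref{thmi:fc} says that every isomorphism is trivial. The statement on automorphism groups follows from the uniqueness in Proposition~\ref{prop:extend} and the remark after it.
\end{proof}

Suppose now that $N=\FC(G)$ is finite. The conjugation action $G\to\Aut(N)$ then extends continuously to a homomorphism $p\mapsto\alpha_p$ on $S$, and $pn=\alpha_p(n)p$ for $n\in N$.

\begin{corollary}\label{cor:finite}
Suppose that $N=\FC(G)$ is finite. The automorphisms of $\beta G$ which fix $G$ pointwise are exactly the maps $p\mapsto d(p)p$, where $d\colon\beta G\to N$ satisfies
\[
d(pq)=d(p)\,\alpha_p(d(q))\quad(p,q\in\beta G),\qquad d(g)=1\quad(g\in G).
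\]
\end{corollary}
\begin{proof}
As $N$ is finite, the fibres of $\pi\colon\beta G\to\beta(G/N)$ are the sets $Np$. By the proof of Theorem~\ref{thmi:fc}, such an automorphism has the form $p\mapsto d(p)p$ with $d(p)\in N$. Since $G$ acts freely, the two conditions say exactly that this map is a homomorphism fixing $G$. Conversely, such a homomorphism sends $np$ to $nd(p)p$ for $n\in N$. So it permutes each set $Np$, and it is bijective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cori:example}]
Here $N=\ZZ/2\ZZ$ is central. The group $G$ maps onto $\bigoplus_\NN\ZZ/2\ZZ$, and this map extends to a continuous homomorphism $\chi$ from $\beta G$ onto $(\ZZ/2\ZZ)^\NN$. There are $2^{2^{\aleph_0}}$ linear functionals $\ell$ on $(\ZZ/2\ZZ)^\NN$ which vanish on the direct sum. By Corollary~\ref{cor:finite}, the maps $d=\ell\circ\chi$ give pairwise distinct automorphisms of $G^*$. At most $2^{\aleph_0}$ automorphisms are trivial.
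\end{proof}

\section{Open questions}\label{sec:questions}

The comparison in \eqref{eq:compare} cannot detect elements with finite conjugacy class, and Corollary~\ref{cori:example} shows that this loss can be real. The first case we leave undecided is that of the integers.

\begin{question}
Is it a theorem of $\ZFC$ that $p\mapsto\pm p$ are the only automorphisms of $(\beta\ZZ,+)$?
\end{question}

A nonzero homomorphism $d\colon\beta\ZZ\to\ZZ$ vanishing on $\ZZ$ would give the further automorphism $p\mapsto d(p)+p$.

The proof of Theorem~\ref{thm:lifting} uses surjectivity of $h$, in Lemma~\ref{lem:primed} and in Claim~\ref{claim:graph}. The results of \cite{Strauss,HS.Copies} on continuous maps hold for embeddings, which suggests the following.

\begin{question}
Let $G$ and $H$ be countable ICC groups. Is every injective homomorphism $G^*\to H^*$ continuous?
\end{question}

Finally, countability enters through Theorem~\ref{thm:basic}\eqref{F} and through the separability of minimal left ideals.

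\begin{question}
Does Theorem~\ref{thmi:icc} hold for uncountable ICC groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{vD} E.~K. van Douwen, \emph{The \v Cech--Stone compactification of a discrete groupoid}, Topology Appl. \textbf{39} (1991), 43--60.

\bibitem{Farah} I.~Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~702.

\bibitem{Frolik} Z.~Frol\'ik, \emph{Fixed points of maps of extremally disconnected spaces and complete Boolean algebras}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 269--275.

\bibitem{HS.Copies} N.~Hindman and D.~Strauss, \emph{Topological and algebraic copies of $\NN^*$ in $\NN^*$}, New York J. Math. \textbf{1} (1995), 111--119.

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech compactification: theory and applications}, 2nd ed., de Gruyter, Berlin, 2012.

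\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{PPS} I.~Protasov, J.~Pym and D.~Strauss, \emph{A lemma on extending functions into $F$-spaces and homomorphisms between Stone--\v Cech remainders}, Topology Appl. \textbf{105} (2000), 209--229.

\bibitem{Pym} J.~Pym, \emph{Semigroup structure in Stone--\v Cech compactifications}, J. London Math. Soc. (2) \textbf{36} (1987), 421--428.

\bibitem{Rudin} W.~Rudin, \emph{Homogeneity problems in the theory of \v Cech compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem{Shelah} S.~Shelah, \emph{Proper forcing}, Lecture Notes in Mathematics 940, Springer, Berlin, 1982.

\bibitem{Strauss} D.~Strauss, \emph{$\NN^*$ does not contain an algebraic and topological copy of $\beta\NN$}, J. London Math. Soc. (2) \textbf{46} (1992), 463--470.

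\bibitem{Velickovic} B.~Veli\v ckovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\end{thebibliography}
\end{document}
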